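\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title{A real-analytic distal counter-example to the polynomial Sarnak conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct minimal, uniquely ergodic, distal, real-analytic diffeomorphisms of tori whose orbits along the squares correlate with the M\"obius function. Such maps are generic among analytic iterated skew products of large dimension. The squares can be replaced by any nonlinear polynomial, or by $\lfloor n^c\rfloor$ for any rational $c>1$. In contrast, a random multiplicative function is almost surely disjoint, along all these sequences, from every smooth map with polynomial derivative growth. So the failure is a property of the M\"obius function itself: our systems compute its values.
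\end{abstract}

\section{Introduction}

Let $\mu$ denote the M\"obius function. A \emph{topological dynamical system} $(X,T)$ consists of a compact metric space $X$ and a homeomorphism $T$ of $X$. The following two conjectures are due to Sarnak \cite{Sar} and to Eisner \cite[Conjecture 2.3]{Eis}.

\medskip
\noindent\textbf{Sarnak Conjecture:} \emph{If $(X,T)$ has zero entropy, then $\frac1N\sum_{n\le N}\mu(n)f(T^nx)\to0$ for all $f\in C(X)$ and $x\in X$.}

\medskip
\noindent\textbf{Polynomial Sarnak Conjecture:} \emph{If $(X,T)$ is minimal and has zero entropy, then
\begin{equation}\label{eq:psc}
\lim_{N\to\infty}\frac1N\sum_{n\le N}\mu(n)f(T^{p(n)}x)=0
\end{equation}
for all $f\in C(X)$, all $x\in X$ and all polynomials $p:\N\to\N_0$.}
\medskip

By Green and Tao \cite{GT}, \eqref{eq:psc} holds for nilsystems. In general it is false. Lian and Shi \cite{LS} gave a Toeplitz counter-example, and Kanigowski, Lema\'nczyk and Radziwi\l\l\ \cite{KLR2} independently gave one that is a continuous skew product on $\T^2$. Pavlov \cite{Pav} then showed that a minimal subshift of zero entropy can take arbitrary values along any set of zero Banach density.

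These examples have enough freedom to store a prescribed sequence. Indeed, the constructions of \cite{LS,Pav} work equally well for other weights, so they reveal nothing special about $\mu$. They leave open whether \eqref{eq:psc} holds for smooth systems in which nearby orbits separate at most polynomially fast. This class contains nilsystems, horocycle flows on compact quotients and the analytic skew products of \cite{Fur,LiS,Wan,KLR2}. Its members cannot store a random sequence (see Theorem \ref{thm:random}), so the principle of M\"obius randomness suggests that they all satisfy \eqref{eq:psc}. We show that they do not.

Write $\T=\R/\Z$ and $e(x)=e^{2\pi ix}$. Let $\G_D$ be the group of iterated skew products
\begin{equation}\label{eq:skew}
T(x_1,\dots,x_D)=\big(x_1+\varphi_1,\ x_2+\varphi_2(x_1),\ \dots,\ x_D+\varphi_D(x_1,\dots,x_{D-1})\big)
\end{equation}
of $\T^D$, where the $\varphi_j$ are real periodic functions that extend to entire functions. This is a Baire space (Section \ref{sec:skew}). We call a property \emph{generic} if it holds on a residual set. Our main result is the following.

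\begin{thm}\label{thm:main}
Let $d\ge2$ and let $D$ be large enough in terms of $d$. Then a generic $T\in\G_D$ has these properties:
\begin{enumerate}
\item $T$ is minimal, uniquely ergodic and distal, and $\Lip(T^n)=O(n^{D-1})$; in particular $T$ has zero entropy;
\item $T$ satisfies the Sarnak Conjecture;
\item for $f(x)=e(x_D)$, for a residual set of $x\in\T^D$, and for every polynomial $p:\N\to\N_0$ with $2\le\deg p\le d$,
\[
\limsup_{N\to\infty}\frac1N\Big|\sum_{n\le N}\mu(n)f(T^{p(n)}x)\Big|=\frac6{\pi^2}.
\]
\end{enumerate}
\end{thm}

The value $6/\pi^2$ is the largest possible when $|f|\le1$.

\begin{cor}
The Polynomial Sarnak Conjecture is false, already for $p(n)=n^2$, for strictly ergodic distal real-analytic diffeomorphisms of tori.
\end{cor}

The theorem depends on the arithmetic of $\mu$. The standard random model of $\mu$, due to Wintner \cite{Win}, is the multiplicative function $\xi$ supported on squarefree integers whose values at the primes are independent uniform signs.

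\begin{thm}\label{thm:random}
Almost surely the following holds. For every closed manifold $X$, every $C^\infty$ map $T:X\to X$ such that $\Lip(T^n)$ grows at most polynomially, and every $f\in C(X)$,
\[
\lim_{N\to\infty}\ \sup_{x\in X}\frac1N\Big|\sum_{n\le N}\xi(n)f(T^{t_n}x)\Big|=0,
\]
whenever $t_n=p(n)$ for a polynomial $p:\N\to\N_0$, or $t_n=\lfloor n^c\rfloor$ for a rational $c\ge1$.
\end{thm}

Thus analytic distal systems, observed along the squares, distinguish $\mu$ from its random model. In Section \ref{sec:general} we show that they also do so along $\lfloor n^c\rfloor$ for every rational $c>1$ (Theorem \ref{thm:ps}). So even for these systems the time $n$ in the Sarnak Conjecture cannot be replaced by any higher rational power of $n$.

The reason for Theorem \ref{thm:main} is that there are about $2n$ steps between the times $n^2$ and $(n+1)^2$, and this is long enough to compute $\mu(n)$. If $\tau(n)$ is the number of divisors of $n$, then
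\begin{equation}\label{eq:tau}
\mu(n)\equiv\tau(n)\pmod 3\qquad\text{for squarefree }n,
\end{equation}
because $2\equiv-1\pmod3$. Divisors can be counted by trial division, with no feedback, in $n^{1/2+\varepsilon}$ steps. We show that a map of the form \eqref{eq:skew}, of fixed dimension and arbitrarily close to the identity, can carry out this count.

Several ingredients come from elsewhere. We use approximation by conjugation \cite{AK} in the Baire category form of Fathi and Herman \cite{FH}. Cleaning a memory by reversing a computation is due to Bennett \cite{Ben}. Two-phase clocks for differential equations appear in the work of Branicky \cite{Bra}, and analytic versions on unbounded domains in \cite{GCB}. Computation by smooth equations with restricted feedback is studied in \cite{KORZ}, and by flows of zero entropy in \cite{CMP}. Here the simulation must be at once triangular, fast, and given by trigonometric polynomials of bounded degree on a fixed torus. We prove all that we need about it.

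\section{Preliminaries}

We use the maximum metric $\dist$ on $\T^D$. A sequence $(t_n)$ has \emph{type $(d,r)$} if $t_n=\lfloor Q(n)^{1/r}\rfloor$, where $Q$ is a polynomial of degree $d\ge1$ with rational coefficients that is non-negative on $\N$. There are countably many such sequences. A polynomial $\N\to\N_0$ of degree $d$ has type $(d,1)$, and $\lfloor n^{d/r}\rfloor$ has type $(d,r)$.

\subsection{Iterated skew products}\label{sec:skew}

Let $\E_k$ be the space of real functions on $\T^k$ whose lifts to $\R^k$ extend to entire functions, with $\E_0=\R$. With uniform convergence on every strip $\{|\operatorname{Im}z|\le\rho\}$, it is a Fr\'echet space in which trigonometric polynomials are dense. We identify $\G_D$ with $(\E_0\times\dots\times\E_{D-1})/\Z^D$, a completely metrizable space. The lift of a map \eqref{eq:skew} sends each strip into a strip, so composition and inversion are continuous in $\G_D$.

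Every $T\in\G_D$ preserves Lebesgue measure. It is distal: if $x$ and $y$ first differ in the $j$th coordinate, this difference is constant along their orbits. Its Jacobian matrices are bounded, triangular and unipotent. Hence $\Lip(T^n)=O(n^{D-1})$, and the entropy is zero.

\subsection{Triangular vector fields}

Fix a linear order on the coordinates of $\T^D$. A vector field $V$ is \emph{triangular} if each component is a real trigonometric polynomial in the strictly earlier coordinates. Let $\deg V$ be the largest absolute value of an entry of a frequency occurring in $V$. Let $\|V\|$ be the sum of the absolute values of all its Fourier coefficients.

The flow $\exp(tV)$ is obtained by successive integrations. It lies in $\G_D$ when the coordinates are listed in the given order. If $\deg V_k$ is bounded and $\|V_k\|\to0$, then $V_k\to0$ on every strip, and so $\exp(V_k)\to\mathrm{id}$ in $\G_D$.

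\begin{lem}\label{lem:stable}
Let $V$ be triangular on $\T^D$, let $\chi$ be continuous on $[0,t]$, and put $K=2\pi\deg(V)\|V\|\sup|\chi|$. Suppose that $x'=\chi V(x)$ and $|y'-\chi V(y)|\le\eta$ on $[0,t]$. Then on this interval
\[
\dist(x,y)\le\big(\dist(x(0),y(0))+\eta t\big)(1+Kt)^{D-1}.
\]
\end{lem}

\begin{proof}
Put $a=\dist(x(0),y(0))+\eta t$, and let $\varepsilon_j$ be the largest error in the $j$th coordinate on $[0,t]$. Then $\varepsilon_j\le a+Kt\sum_{i<j}\varepsilon_i$. By induction, $\varepsilon_j\le a(1+Kt)^{j-1}$.
\end{proof}

In particular, if $\dist(\exp(V)p_j,p_{j+1})\le\eta$ for $0\le j<J$, then telescoping gives
\begin{equation}\label{eq:shadow}
\dist\big(\exp((j+\theta)V)p_0,\ \exp(\theta V)p_j\big)\le J\eta\,\big(1+2\pi\deg(V)\|V\|J\big)^{D-1}
\end{equation}
for $0\le j\le J$ and $0\le\theta\le1$.

\subsection{Programs}

Let $B$ be a large integer. Consider a finite ordered list of \emph{registers} of two kinds. A \emph{digit register} takes values in $\Z/B\Z$, which we identify with $\{0,\dots,B-1\}$ and embed in $\T$ by $x\mapsto x/B$. A \emph{free register} takes values in $\T$. A \emph{state} assigns a value to each register.

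An \emph{instruction} has the form ``add the constant $\gamma$ to the register $x$ if all the listed conditions hold''. Each condition is $y=0$ or $y=y'$, where $y,y'$ are digit registers that \emph{precede} $x$. The list of conditions may be empty. \emph{Programs} and their \emph{depth} are defined inductively.
\begin{itemize}
\item An instruction is a program of depth $0$.
\item The concatenation $\Pi_1;\Pi_2$ is a program, whose depth is the larger of the two depths.
\item The $B$-fold repetition $\Pi^B$ is a program, whose depth exceeds that of $\Pi$ by one.
\end{itemize}
A program acts bijectively on states. Its inverse is a program of the same depth, obtained by reversing the order of the instructions and negating the constants. The \emph{shape} of a program is all of its description except $B$ and the constants $\gamma$.

A \emph{block} is a list of $s$ digit registers, least significant first. It represents an integer in $[0,B^s)$, or a residue modulo $B^s$. Let $F=F_B$ be a family of functions from a product of such intervals to such an interval, the lengths $s$ being fixed. We say that $F$ has \emph{depth at most $h$} if for all large $B$ there is a program of depth at most $h$, of shape independent of $B$, with the following properties. Its registers are the input blocks, then some work registers, then an output block. If the work registers start at $0$, it adds the value of $F$ to the output block and restores all other registers.

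\section{Construction of the counter-example}

We first write a program that counts divisors. We then turn programs into vector fields, and finally insert these fields into a generic skew product.

\subsection{Technical lemmas}

\begin{lem}\label{lem:prog}
\leavevmode
\begin{enumerate}
\item[(i)] Let $R$ be an integer polynomial in the input blocks, whose coefficients may depend on $B$ and are at most $B^C$ in absolute value. Then $R\bmod B^s$ and $\one[R\ge0]$ have depth at most $2$. The shapes depend only on $C$, $s$, the degree and the input lengths.
\item[(ii)] A composition of functions of depth at most $h$ has depth at most $h$.
\item[(iii)] If $F(X,Y)$ has depth at most $h\ge2$, then $\sum_{0\le Y<B^k}F(X,Y)$ has depth at most $h+k$.
\item[(iv)] Let $E(X,Y)\in\{0,1\}$ have depth at most $2$ and be non-increasing in $Y\in[0,B^s)$, with $E(X,0)=1$. Then $\max\{Y:E(X,Y)=1\}$ has depth at most $3$.
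\item[(v)] For a block $X$ and $M\in\N$, a program of depth $1$, whose shape does not depend on $M$, adds $X/M$ to a later free register.
\end{enumerate}
\end{lem}

\begin{proof}
To add $B^i$ to a block $Y=(y_0,\dots,y_{s-1})$, first add $1$ to $y_i$. Then, for $l=i+1,\dots,s-1$ in turn, add $1$ to $y_l$ if $y_i=\dots=y_{l-1}=0$. This has depth $0$.

Next, let $\Pi$ be a program that modifies only registers later than a digit register $x$. Insert two new digit registers $v,u$, in this order, after $x$ and before all registers that $\Pi$ modifies. Let $\Pi'$ be $\Pi$ with the condition $u=0$ added to every instruction. Starting from $v=u=0$, the program
\[
\big(\text{add $1$ to $u$ if $v=x$};\ \ \Pi';\ \ \text{add $1$ to $v$}\big)^B;\ \ \text{add $-1$ to $u$}
\]
runs $\Pi$ exactly $x$ times and restores $v$ and $u$. So repeating a program $x$ times raises its depth by one.

Repeating ``add $B^l/M$'' $x_l$ times, for each digit $x_l$ of $X$, proves (v). In the same way we can add $B^iX$ to a later block in depth $1$. Repeating ``add $B^lX$'' $x'_l$ times, for each digit $x'_l$ of $X'$, adds the product $XX'$ to a later block in depth $2$.

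For (i), load the coefficients into work blocks by unconditional instructions. Then evaluate $R$ modulo $B^{s'}$, using a fresh block for each sum and product. Here $s'\ge s$ is so large that $|R|<B^{s'-1}$. Then $R\ge0$ exactly when the top digit of the result is $0$. Add the required value to the output, and run the evaluation backwards to clean the work registers.

For (ii), evaluate the inner functions in fresh blocks, run the outer program, and run the inner programs backwards.

For (iii) it suffices to take $k=1$. By (i) and (ii) we may lengthen the output block until it can hold the sum. If $\Pi$ computes $F$, use $(\Pi;\ \text{add $1$ to $Y$})^B$, with $Y$ now a work register.

For (iv), the digits of the maximum are found from the top down by
\[
y_i=\sum_{v=1}^{B-1}E\Big(X,\ vB^i+\sum_{l>i}y_lB^l\Big).
\]
Each step has depth at most $3$, and (ii) applies.
\end{proof}

The point of (iv) is that the depth does not grow with the number of digits. It follows that $\lfloor n/a\rfloor$ and $\one[a\mid n]$ have depth at most $3$ for $a\ge1$. For $1\le n<B^{2k}$ we have
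\[
\tau(n)=\sum_{a=1}^{B^k}\one[a\mid n]\big(\one[a^2\le n]+\one[a^2<n]\big).
\]
Hence
\begin{equation}\label{eq:taudepth}
\tau\text{ has depth at most $k+3$ on }[0,B^{2k}),
\end{equation}
the value at $0$ being irrelevant.

To concatenate two flows we need a switch. Smooth cut-off functions are not available in bounded degree, so we produce an approximate one dynamically, from an oscillatory integral.

\begin{lem}\label{lem:switch}
Let $V_1,V_2$ be triangular on $\T^D$ for the same order, with degrees at most $m'$ and norms at most $K$, where $K\ge1$. Let $m\in\N$ and let $B$ be large. Then there is a triangular field $W$ on $\T^3\times\T^D$, with the three new coordinates first, such that $\deg W\ll1$, $\|W\|\ll B+K$, and the following holds.

For each $p\in\T^D$, the $W$-orbit of $(0,p)$ stays during $0\le t\le1$ within $O(K^{2D}B^{-m})$ of a path $(\zeta(t),p(t))$ with $\zeta(1)=0$. The path $p(t)$ follows the $V_1$-orbit from $p$ to $\exp(V_1)p$, and then the $V_2$-orbit from there to $\exp(V_2)\exp(V_1)p$. The implied constants depend only on $D,m,m'$.
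\end{lem}

\begin{proof}
Put $\psi(t)=\sin(2\pi B\cos2\pi t)$. Substituting $u=1-\cos2\pi t$ gives
\[
I:=\int_0^{1/4}\psi(t)\,dt=-\frac1{2\pi}\int_0^1\frac{\sin2\pi Bu}{\sqrt{u(2-u)}}\,du .
\]
The weight in the last integral is decreasing. So each period of the sine contributes a non-negative amount to that integral, and the first contributes $\gg B^{-1/2}$. Therefore $\lambda:=1/(4I)$ is $O(B^{1/2})$.

Let $Z$ be the triangular field on $\T^3$ given by
\[
\theta'=1,\qquad b'=-2\pi B\sin2\pi\theta,\qquad v'=\lambda\sin2\pi b .
\]
The orbit $\zeta(t)$ of the origin has $\theta=t$, $b=B\cos2\pi t-B$ and $v(t)=\lambda\int_0^t\psi$. Since $\psi(\frac12-t)=\psi(t+\frac12)=-\psi(t)$, we have $v(\frac12)=0$ and $v(t+\frac12)=-v(t)$. In particular $\zeta(1)=0$.

Also $v(\frac14)=\frac14$. For $0<t<\frac12$, the derivative of $B\cos2\pi s$ is monotone for $s$ between $t$ and $\frac14$, and has size at least $2\pi B\sin2\pi t$ there. The first derivative test gives
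\begin{equation}\label{eq:plateau}
|v(t)-\tfrac14|\ll\frac1{B^{1/2}\sin2\pi t}\qquad(0<t<\tfrac12).
\end{equation}

Define non-negative trigonometric polynomials
\[
\chi_1=c\big((1+\sin2\pi v)\sin^22\pi\theta\big)^m,\qquad
\chi_2=c\big((1-\sin2\pi v)\sin^22\pi\theta\big)^m,
\]
where $c$ is chosen so that $\int_0^{1/2}\chi_1(\zeta(t))\,dt=1$. By \eqref{eq:plateau} we have $c\ll1$. Since $1-\sin2\pi v\ll|v-\frac14|^2$, we also have $\chi_2(\zeta(t))\ll B^{-m}$ on $[0,\frac12]$. The shift $t\mapsto t+\frac12$ exchanges $\chi_1(\zeta(t))$ and $\chi_2(\zeta(t))$.

Put $W=Z+\chi_1V_1+\chi_2V_2$. On $[0,\frac12]$ the $\T^D$-component of the orbit solves $y'=\chi_1(\zeta(t))V_1(y)$ up to an error $O(KB^{-m})$. The exact solution follows the $V_1$-orbit for total time $1$. On $[\frac12,1]$ the same holds with $\chi_2$ and $V_2$. Now apply Lemma \ref{lem:stable} to each half.
\end{proof}

\begin{lem}\label{lem:sim}
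Fix a shape of depth $h$. Then one can add finitely many auxiliary coordinates to the registers, and extend the order to them, so that the following holds on the resulting torus. For every $A$, every large $B$ and every program $\Pi$ of this shape, there is a triangular field $V$ with
\[
\deg V\ll1,\qquad\|V\|\ll B^{h+3},\qquad\dist\big(\exp(V)(\mathbf s,0),(\Pi\mathbf s,0)\big)\ll B^{-A}
\]
for all states $\mathbf s$. The implied constants depend only on the shape and on $A$.
\end{lem}

Note that neither the dimension nor the exponent $h+3$ depends on $A$.

\begin{proof}
We use induction on the shape.

\medskip
\noindent\textbf{Instructions.} Suppose that $\Pi$ adds $\gamma$ to $x$, with $\gamma$ viewed as a number in $[0,1)$. Write its conditions as $\ell_1=\dots=\ell_k=0$ in $\T$, where each $\ell_i$ is an earlier digit register or a difference of two. Put
\[
\Lambda=B^3\sum_{i}\sin^2\pi\ell_i .
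\]
On a state, $\Lambda=0$ if the conditions hold. Otherwise $\Lambda\ge B^3\sin^2(\pi/B)\ge4B$. Add a coordinate $\theta$ in the first place and a coordinate $b$ just before $x$. Let $V$ be the field
\[
\theta'=1,\qquad b'=2\pi\Lambda\cos2\pi\theta,\qquad x'=\gamma c_m\cos^{2m}(2\pi\theta)\cos2\pi b,
\]
where $m\ge A$ is an integer and $1/c_m=\int_0^1\cos^{2m}(2\pi t)\,dt$. Along the orbit $\Lambda$ is constant and $b=\Lambda\sin2\pi t$. So $\theta$ and $b$ return to $0$ at time $1$, and $x$ increases by
\[
\gamma c_m\int_0^1\cos^{2m}(2\pi t)\cos(2\pi\Lambda\sin2\pi t)\,dt
=\frac{\gamma c_m}\pi\int_{-1}^1(1-u^2)^{m-1/2}\cos(2\pi\Lambda u)\,du .
\]
This equals $\gamma$ if $\Lambda=0$. Otherwise $m$ integrations by parts show that it is $O(B^{-m})$.

\medskip
\noindent\textbf{Concatenation.} Take fields $V_1,V_2$ for $\Pi_1,\Pi_2$ with accuracy $B^{-A'}$ and disjoint auxiliary coordinates. Extend each by zero to the coordinates of the other. The two orders agree on the registers, so they extend to a common order. Apply Lemma \ref{lem:switch} with $K\ll B^{h+3}$. By Lemma \ref{lem:stable}, the total error is $O(K^{2D}(B^{-m}+B^{-A'}))$, where $D$ depends only on the shape. Choose $m$ and $A'$ large.

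\medskip
\noindent\textbf{Repetition.} If $V$ serves for $\Pi$ with accuracy $B^{-A'}$, take $BV$ for $\Pi^B$. Apply \eqref{eq:shadow} with $p_j=(\Pi^j\mathbf s,0)$ and $J=B$, and choose $A'$ large.
\end{proof}

We now slow the computation down and synchronize it with the times $t_n$.

\begin{lem}\label{lem:orbit}
Let $d,r,s\ge1$ and $h\ge3$ be integers with
\begin{equation}\label{eq:budget}
s\Big(\frac dr-1\Big)>h+4,
\end{equation}
and let $F$ be a function on $[0,B^s)$ of depth at most $h$. Then there is $D_0$ with the following property. For every sequence $(t_n)$ of type $(d,r)$ and all $q,M\in\N$, there are $\Phi_B\in\G_{D_0}$ and $y_B\in\T^{D_0}$ such that, as $B\to\infty$,
\begin{enumerate}
\item $\Phi_B\to\mathrm{id}$ in $\G_{D_0}$;
\item with $N=B^s$, the last two coordinates of $\Phi_B^{t_n}(y_B)$ are $(t_n/q,\,F(n)/M)+o(1)$, uniformly for all $n<N$ outside a set of size $o(N)$.
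\end{enumerate}
\end{lem}

\begin{proof}
Let $t_n=\lfloor Q(n)^{1/r}\rfloor$, and choose $n_0$ such that $Q$ is positive and increasing on $[n_0,\infty)$. Put $L=B^{h+4}$ and $J=B^{sd+1}$. For large $B$ we have $t_n<J/2$ for all $1\le n\le N$. Also $t_{n+1}-t_n\gg n^{d/r-1}$ for large $n$. By \eqref{eq:budget}, all but $o(N)$ of the integers $n<N$ therefore satisfy
\begin{equation}\label{eq:good}
n>n_0\qquad\text{and}\qquad t_{n+1}-t_n\ge2L .
\end{equation}

\medskip
\noindent\textbf{Step 1: the program.} For $0\le j\le J$, let $\nu(j)$ be the largest $n<N$ such that $n\le n_0$ or $Q(n)<((j+1)L)^r$. For $n>n_0$ the last inequality says that $t_n<(j+1)L$. Hence
\begin{equation}\label{eq:slot}
\nu(j)=\nu(j+1)=n\qquad\text{if $n<N$ satisfies \eqref{eq:good} and }j=\lfloor t_n/L\rfloor .
\end{equation}
The number $t_n$ is the largest $t<J$ such that $t=0$ or $t^r\le Q(n)$. After clearing denominators, Lemma \ref{lem:prog} shows that $j\mapsto\nu(j)$ and $n\mapsto t_n$ have depth at most $3$. The shapes do not depend on $Q$, because $n_0$ and the resulting coefficients of $Q$ are smaller than $B$ in absolute value once $B$ is large. Put
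\[
P(j)=\Big(\frac{t_{\nu(j)}}q,\ \frac{F(\nu(j))}M\Big)\in\T^2,\qquad\Delta(j)=P(j+1)-P(j).
\]
Take a block $j\in[0,J)$, followed by work registers, followed by a pair $\delta=(\delta_1,\delta_2)$ of free registers. By Lemma \ref{lem:prog} there is a program $\Pi$ of depth at most $h$ which subtracts $\Delta(j)$ from $\delta$, adds $1$ to $j$, and then adds the new value of $\Delta(j)$ to $\delta$. Its shape does not depend on $Q$, $q$ or $M$.

\medskip
\noindent\textbf{Step 2: the vector field.} Let $V_2$ be a field for $\Pi$ given by Lemma \ref{lem:sim}. Append two last coordinates $w=(w_1,w_2)$, which $V_2$ leaves fixed. For $k\in\N$, let $g_k$ be a real trigonometric polynomial with $g_k(a/k)=a/k$ for $0\le a<k$. Let $V_1$ be the field
\[
w_1'=g_q(\delta_1),\qquad w_2'=g_M(\delta_2).
\]
Let $W$ be obtained from $V_1,V_2$ by Lemma \ref{lem:switch}. It lives on a torus whose dimension $D_0$ depends only on the shape of $\Pi$. Its degree is bounded in $B$, and $\|W\|\ll B^{h+3}$.

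Let $p_j$ be the point at which the block has value $j$, $\delta=\Delta(j)$, $w=P(j)$, and all other coordinates vanish. From $p_j$, the time-one map of $V_1$ changes $w$ to $P(j+1)$. The time-one map of $V_2$ then changes $(j,\Delta(j))$ to $(j+1,\Delta(j+1))$, up to a small error. So for any prescribed $A$ we can choose the accuracies in Lemmas \ref{lem:switch} and \ref{lem:sim} so that, for $0\le j<J-1$:
\begin{itemize}
\item $\dist(\exp(W)p_j,p_{j+1})\ll B^{-A}$;
\item if $\Delta(j)=0$, then the $w$-coordinates of $\exp(\theta W)p_j$ are $P(j)+O(B^{-A})$ for all $\theta\in[0,1]$.
\end{itemize}
The second statement holds because $V_1$ vanishes at $p_j$ when $\Delta(j)=0$, while $V_2$ never moves $w$. Fix $A$ so large that the right side of \eqref{eq:shadow}, for this field and these points, tends to $0$.

\medskip
\noindent\textbf{Step 3: the map.} Put $\Phi_B=\exp(W/L)$ and $y_B=p_0$. Since $\|W\|/L\to0$, we have $\Phi_B\to\mathrm{id}$. Let $n<N$ satisfy \eqref{eq:good}, and write $t_n/L=j+\theta$ with $0\le\theta<1$. By \eqref{eq:slot}, $\Delta(j)=0$ and $P(j)=(t_n/q,F(n)/M)$. By \eqref{eq:shadow}, the point $\Phi_B^{t_n}(y_B)=\exp((j+\theta)W)p_0$ is within $o(1)$ of $\exp(\theta W)p_j$. This proves the lemma.
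\end{proof}

\subsection{Proof of the main theorem}

The outline is as follows. A dense set of maps in $\G_D$ is conjugate to a rational rotation of the first coordinate alone. This leaves the other coordinates free to run $\Phi_B$. The conjugacy distorts the last coordinate, which is the one we observe. We cancel this distortion using the value of $t_n$ modulo $q$ supplied by Lemma \ref{lem:orbit}.

\begin{lem}\label{lem:dense}
Each of the following sets is dense in $\G_D$.
\begin{enumerate}
\item[(a)] The maps $GR_\beta G^{-1}$, where $G\in\G_D$ and $R_\beta$ is a minimal translation.
\item[(b)] The maps $HRH^{-1}$, where $R(x)=(x_1+a/q,x_2,\dots,x_D)$ and $H=G\Gamma$, with $G\in\G_D$ and $\Gamma(x)=(x_1,x_2+k_2x_1,\dots,x_D+k_Dx_1)$ for integers $k_j$.
\end{enumerate}
Conjugation by any such $H$ is a homeomorphism of $\G_D$.
\end{lem}

\begin{proof}
The last assertion is clear for $G$ and for $\Gamma$ separately.

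We prove (a) by induction on $D$, the case $D=1$ being trivial. After a small perturbation and a conjugation, we may assume that the map acts on the first $D-1$ coordinates as a minimal translation $R_\beta$. Approximate $\varphi_D$ by a trigonometric polynomial $\varphi$ whose mean $\beta_D$ is rationally independent of $1,\beta_1,\dots,\beta_{D-1}$. Then $\varphi=\beta_D+u\circ R_\beta-u$ for some trigonometric polynomial $u$. The shear $x_D\mapsto x_D+u(x_1,\dots,x_{D-1})$ conjugates $R_{(\beta,\beta_D)}$ to the perturbed map.

For (b), approximate $\beta$ in (a) by $(a_1/q,\dots,a_D/q)$, with $q$ prime and $q\nmid a_1$. Choose $k_j$ with $k_ja_1\equiv a_j\pmod q$, and take $a=a_1$. Then the translation by this rational vector is $\Gamma R\Gamma^{-1}$.
\end{proof}

\begin{prop}\label{prop:generic}
Let $d,r,s,h,F$ and $D_0$ be as in Lemma \ref{lem:orbit}. Suppose that there are $M\in\N$, a function $g:\Z/M\Z\to\R$ and $\kappa>0$ such that, with $N=B^s$,
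\[
\lim_{B\to\infty}\frac1N\Big|\sum_{1\le n<N}\mu(n)\,e\big(g(F(n))\big)\Big|=\kappa .
\]
Let $D\ge D_0+2$ and $f(x)=e(x_D)$. Then for a generic $T\in\G_D$ there is a residual set of $x\in\T^D$ such that every sequence of type $(d,r)$ satisfies
\[
\limsup_{N\to\infty}\frac1N\Big|\sum_{n\le N}\mu(n)f(T^{t_n}x)\Big|\ge\kappa .
\]
\end{prop}

\begin{proof}
Fix $(t_n)$, a non-empty open set $O\subset\T^D$ and $k\in\N$. Let $\mathcal U$ be the set of $T\in\G_D$ such that
\begin{equation}\label{eq:open}
\frac1N\Big|\sum_{n\le N}\mu(n)f(T^{t_n}x)\Big|>\kappa-\frac1k\qquad\text{for some }N\ge k
\end{equation}
holds at some $x\in O$. This set is open, and it suffices to prove that it is dense. Indeed, let $O$ run over a countable base, and intersect the sets $\mathcal U$ over all $O$, $k$ and $(t_n)$. For $T$ in the intersection, each condition \eqref{eq:open} defines an open dense set of points $x$. The intersection of these sets is the required residual set.

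We show that each map $HRH^{-1}$ of Lemma \ref{lem:dense}(b) lies in the closure of $\mathcal U$. Write points as $(x_1,y,z)\in\T\times\T^{D-2}\times\T$. Pick $x\in O$ and let $H^{-1}x=(x_1^0,y^0,z^0)$. The last coordinate of $H$ has the form $z+k_Dx_1+\varphi(x_1,y)$ with $\varphi\in\E_{D-1}$. Hence there are $\psi_0,\dots,\psi_{q-1}\in\E_{D-2}$ such that
\begin{equation}\label{eq:distort}
H(x_1^0+ta/q,\,y,\,z)_D=z+\psi_b(y)\qquad\text{whenever }t\equiv b\pmod q .
\end{equation}

Take $\Phi_B$ and $y_B$ from Lemma \ref{lem:orbit} for this $q$ and $M$. Extend $\Phi_B$ by the identity to $\T^{D-2}$, and extend $y_B$ by zeros. Let $w_1,w_2$ be the two coordinates named in that lemma. Put $v_B=y_B-y^0$ and
\[
\Psi_B(y)=\Phi_B(y+v_B)-v_B .
\]
Then $\Psi_B\to\mathrm{id}$, and $\Psi_B^t(y^0)+v_B=\Phi_B^t(y_B)$ for all $t$.

Choose real trigonometric polynomials $\tilde g$ and $\ell_0,\dots,\ell_{q-1}$ with $\tilde g(i/M)=g(i)$ and $\ell_b(b'/q)=\one[b\equiv b'\bmod q]$. Define
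\begin{align*}
\Theta_B(y)&=\tilde g\big(w_2(y+v_B)\big)-\sum_{b=0}^{q-1}\ell_b\big(w_1(y+v_B)\big)\psi_b(y),\\
S_B(x_1,y,z)&=\big(x_1+a/q,\ \Psi_B(y),\ z+\Theta_B(\Psi_B(y))-\Theta_B(y)\big).
\end{align*}
On every strip, the functions $\Theta_B$ are bounded uniformly in $B$. By Cauchy's estimates, $\Theta_B\circ\Psi_B-\Theta_B\to0$ in $\E_{D-2}$. So $S_B\to R$, and $T_B:=HS_BH^{-1}\to HRH^{-1}$ in $\G_D$.

Let $n$ be non-exceptional in Lemma \ref{lem:orbit}. Put $y=\Psi_B^{t_n}(y^0)$, and let $b$ be the residue of $t_n$ modulo $q$. By that lemma,
\[
\Theta_B(y)=g(F(n))-\psi_b(y)+o(1).
\]
Therefore \eqref{eq:distort} gives
\[
(T_B^{t_n}x)_D=z^0-\Theta_B(y^0)+\Theta_B(y)+\psi_b(y)=z^0-\Theta_B(y^0)+g(F(n))+o(1).
\]
The term $z^0-\Theta_B(y^0)$ does not depend on $n$. Hence for $T=T_B$ and $N=B^s$, the left side of \eqref{eq:open} tends to $\kappa$. So $T_B\in\mathcal U$ for all large $B$.
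\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Part 1.} For a character $\chi$ of $\T^D$ and $k\in\N$, consider the set of $T$ such that
\[
\sup_x\Big|\frac1n\sum_{i<n}\chi(T^ix)-\int\chi\Big|<\frac1k\qquad\text{for some }n.
\]
It is open and contains the maps of Lemma \ref{lem:dense}(a). So for a generic $T$, Lebesgue measure is the only invariant probability measure. Since it has full support, $T$ is minimal. The remaining assertions hold for all $T\in\G_D$.

\emph{Part 2.} We use a special case of \cite[Theorem 1.1]{KLR1}: a homeomorphism $T$ satisfies the Sarnak Conjecture if
\[
\sup_x\sum_{|j|\le q}\dist(T^{jq}x,x)\to0
\]
along some sequence of integers $q\to\infty$. The set of $T$ for which this quantity is less than $1/k$ for some $q\ge k$ is open. It contains the periodic maps of Lemma \ref{lem:dense}(b), so it is dense. Thus the criterion holds generically.

\emph{Part 3.} Take $F=\tau$ and $s=16$. By \eqref{eq:taudepth} we may take $h=11$, and then \eqref{eq:budget} holds for every type $(d',1)$ with $d'\ge2$. Take $M=3$, $g(0)=g(1)=0$ and $g(2)=\frac12$. By \eqref{eq:tau},
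\[
\mu(n)\,e\big(g(\tau(n))\big)=\mu(n)^2\qquad\text{for all }n .
\]
So Proposition \ref{prop:generic} applies with $\kappa=6/\pi^2$. Applying it for $d'=2,\dots,d$ gives the lower bound. The upper bound holds because $|f|=1$.
\end{proof}

\section{General case}\label{sec:general}

We now vary first the weight and then the times.

\subsection{Random weights}

In \cite[Theorem 4.1]{LS} the M\"obius function is replaced by a general weight. Theorem \ref{thm:random} says that nothing similar is possible here. We use three standard facts.
\begin{itemize}
\item (Dickman) For each $\varepsilon>0$ there is $\delta>0$ such that, for large $N$, at most $\varepsilon N$ integers $n\le N$ have no prime factor above $N^\delta$.
\item (\cite{KT}) On a closed manifold $X$, a bounded set of $C^k$ maps to a Euclidean space is covered by $\exp(O(\eta^{-\dim X/k}))$ balls of radius $\eta$ in the uniform norm.
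\item (\cite{McD}) Let $S$ be a real function of independent variables, which changes by at most $c_i$ when the $i$th variable changes. Then $\mathbb P(|S-\mathbb ES|\ge\lambda)\le2\exp(-2\lambda^2/\sum c_i^2)$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:random}]
There are countably many closed manifolds up to diffeomorphism, and countably many sequences $(t_n)$. So we may fix both, and embed $X$ in a Euclidean space. By density we may also fix a real Lipschitz function $f$ with $|f|\le1$. Finally, we fix $A\in\N$ and consider only maps with $\Lip(T^t)\le A(t+1)^A$ for all $t\ge0$.

If $T$ is such a map, and $(T',x')$ is uniformly within $\eta$ of $(T,x)$, then telescoping gives
\[
\dist(T^tx,T'^tx')\le A(t+1)^{A+1}\eta .
\]
Since $t_n$ grows polynomially, there is $C$ such that for $\eta=N^{-C}$ this bound is $o(1)$ uniformly over $t=t_n$ with $n\le N$.

Fix a rational $\varepsilon>0$, take $\delta$ as in Dickman's estimate, and choose $k>2C\dim X/\delta$. Fix $K\in\N$ and restrict to maps of $C^k$ norm at most $K$. Every smooth map satisfies this for some $K$. The pairs $(T,x)$ under consideration then have a deterministic $N^{-C}$-net of size $\exp(O(N^{\delta/2}))$.

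For a pair in the net, put $S=\sum_{n\le N}\xi(n)f(T^{t_n}x)$, and condition on the values $\xi(p)$ for $p\le N^\delta$. Only the integers with no larger prime factor contribute to the conditional mean of $S$. So this mean is at most $\varepsilon N$ in absolute value. Changing $\xi(p)$ changes $S$ by at most $2N/p$, and $\sum_{p>N^\delta}(2N/p)^2\le8N^{2-\delta}$. Hence
\[
\mathbb P(|S|\ge2\varepsilon N)\le2\exp(-\varepsilon^2N^\delta/4).
\]
The sum of these bounds over the net and over $N$ converges. By the Borel--Cantelli lemma, almost surely the upper limit in the theorem is at most $2\varepsilon$ for all the maps considered. Intersecting over $K$, $\varepsilon$ and $A$ completes the proof.
\end{proof}

\subsection{Slowly growing times}

\begin{thm}\label{thm:ps}
For every rational $c>1$ there is $\kappa>0$ such that the following holds for all large $D$. A generic $T\in\G_D$ has properties 1 and 2 of Theorem \ref{thm:main}, and for $f(x)=e(x_D)$ and a residual set of $x$,
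\[
\limsup_{N\to\infty}\frac1N\Big|\sum_{n\le N}\mu(n)f(T^{\lfloor n^c\rfloor}x)\Big|\ge\kappa .
\]
\end{thm}

When $c$ is close to $1$ there is no time to find all divisors of $n$. Instead we count the prime factors below a small power of $N$. Let $\omega_y(n)$ be the number of primes $p\le y$ that divide $n$. The next lemma is of a classical kind; compare \cite{GS}.

\begin{lem}\label{lem:sigma}
There is a continuous function $\sigma$ on $[0,\infty)$, non-zero at arbitrarily large points, such that for each $u\ge1$ and $y=N^{1/u}$,
\[
\lim_{N\to\infty}\frac1N\sum_{n\le N}\mu(n)(-1)^{\omega_y(n)}=\frac6{\pi^2}\,\sigma(u).
\]
\end{lem}

\begin{proof}
Let $\mathcal R$ be the set of squarefree $m\le N$ whose prime factors all exceed $y$. The number $\omega(m)$ of these factors is at most $u$. For $n\le N$,
\[
\mu(n)(-1)^{\omega_y(n)}=\mu(n)^2\sum_{m\in\mathcal R,\ m\mid n}(-2)^{\omega(m)} .
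\]
The number of squarefree $n\le N$ divisible by a given $m\in\mathcal R$ is
\[
\frac6{\pi^2}\frac Nm+O\Big(\sqrt{\frac Nm}+\frac{uN}{my}\Big).
\]
By Mertens' theorem, the measure with mass $1/p$ at $\log p/\log y$, for $y<p\le N$, converges weakly to $dt/t$ on $[1,u]$. Therefore
\[
\sum_{m\in\mathcal R,\ \omega(m)=i}\frac1m\longrightarrow\frac{I_i(u)}{i!},\qquad
I_i(u)=\int_{\substack{t_1,\dots,t_i\ge1\\ t_1+\dots+t_i\le u}}\frac{dt_1\cdots dt_i}{t_1\cdots t_i},\qquad I_0=1,
\]
and the terms with $m>N/\log N$ contribute $o(1)$ to this sum. The error terms above thus add up to $o(N)$. This gives the limit, with $\sigma=\sum_i(-2)^iI_i/i!$.

For $u>1$ and $i\ge1$ we have $uI_i'(u)=iI_{i-1}(u-1)$. So $u\sigma'(u)=-2\sigma(u-1)$ for $u>1$. If $\sigma$ vanished on a half-line, this equation would force it to vanish on $(0,\infty)$. But $\sigma=1$ on $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ps}]
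The proofs of properties 1 and 2 apply in every dimension. Write $c=d/r$. By Lemma \ref{lem:sigma} there is a rational $u>\max\{1,3/(c-1)\}$ with $\sigma(u)\ne0$. Choose an integer $k>7$ such that $s=uk$ is an integer. For $N=B^s$ and $y=B^k=N^{1/u}$, put
\[
F(n)=\omega_y(n)=\sum_{a=1}^{B^k}\one[a\mid n]\,\one[\tau(a)=2].
\]
By \eqref{eq:taudepth} and Lemma \ref{lem:prog}, $F$ has depth at most $h=2k+3$. Since $s(c-1)>3k>h+4$, condition \eqref{eq:budget} holds. Apply Proposition \ref{prop:generic} with $M=2$, $g(0)=0$, $g(1)=\frac12$ and $\kappa=6|\sigma(u)|/\pi^2$.
\end{proof}

\section{Further remarks}

Eisner \cite[Conjecture 2.4]{Eis} also conjectured \eqref{eq:psc} for minimal systems whose sequence entropy vanishes along every polynomial. Lian and Shi \cite[Section 5]{LS} left open whether their example has this property. Every $T\in\G_D$ has it. Indeed, since $\Lip(T^t)=O(t^{D-1})$, the number of points that are $\varepsilon$-separated by the times $p(1),\dots,p(n)$ is bounded by a polynomial in $n$. So Theorem \ref{thm:main} refutes that conjecture as well.

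The dense open sets used above are defined by conditions that are open in the uniform topology. Also, $\G_D$ is dense in the group of $C^\infty$ maps of the form \eqref{eq:skew}. Hence Theorems \ref{thm:main} and \ref{thm:ps} hold for a generic element of that group too.

Our dimension $D$ is large and grows with the degree of the polynomial. We have not tried to find the least dimension in which an analytic distal counter-example exists. The method also relies on very close periodic approximations, and it gives correlation only along a sparse sequence of $N$. It does not decide \eqref{eq:psc} for horocycle flows or for interval exchange transformations. It does show that a proof for such systems must use more than smoothness or slow separation of orbits.

\end{document}
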